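# Fluctuation-dissipation relation and flow curve of a sheared mean-field mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of sheared glasses show two relaxation steps, each with its own temperature. We prove this behavior for a mean-field mixture whose energy landscape is decorrelated by strain, without assuming a separation of time scales, a scaling form or monotonicity. In the glassy state, every species has its own plateau and its own exponential relaxation, but all species share one explicit effective temperature. The response-correlation plots approach two straight lines, with an error bounded by a power of the shear rate. The viscosity obeys the Green-Kubo formula at the effective temperature, and there is no dynamic yield stress. In the linear regime of the fluid, the fluctuation-dissipation theorem holds up to terms quadratic in the shear rate.

---

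The fluctuation-dissipation theorem (FDT) fails in a glass, and its failure defines an effective temperature $T_{\rm eff}$ for the slow modes [1,2]. Barrat and Berthier [3] simulated a Lennard-Jones mixture under steady shear. They found that the plot of response against correlation consists of two straight lines, with the same $T_{\rm eff}$ as in aging. Later simulations found one $T_{\rm eff}$ for several observables and for both species [4].

The theory behind these observations is incomplete. Berthier, Barrat and Kurchan [5] obtained the scenario for a $p$-spin model stirred by nonconservative forces, using a two-time-scale ansatz and numerical integration. Horner [6] treated a driven particle by matched asymptotics, and slowly changing couplings were studied in [7]. Other mode-coupling theories describe shear through the advection of wave vectors and close on the correlation function alone [8]. They predict a yield stress, which Ref. [5] does not, and a further approximation gives $T_{\rm eff}\simeq2T$ [9]. The disagreement is reviewed in [10]. To our knowledge, the two-temperature behavior has not been proved in any of these models.

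In this paper we prove it for a mixture driven by strain, with correlation and response treated as independent unknowns. We also obtain the equality of the effective temperatures of different species, a rate of convergence, and the relation of $T_{\rm eff}$ to the flow curve. The proof adapts the $H$-theorem of wave kinetics [11] and the algorithmic energy threshold of spherical spin glasses [12,13]. Both are derived here in the form needed. The exponents $b_i$ below are those of the optimal algorithm of Huang and Sellke [13].

The system consists of $N\to\infty$ spins divided into $n\ge1$ species, with fractions $\lambda_i$ and one spherical constraint per species. The spins follow Langevin dynamics at temperature $T=1/\beta$. At strain $\gamma=\dot\gamma t$ the energy is Gaussian, with covariance $N\phi(\gamma-\gamma')\nu(c)$. Here $c$ is the vector of overlaps and

$$\nu(c)=\tfrac12\prod_i c_i^{p_i},\qquad p_i\ge2\text{ integers},\qquad p=\sum_ip_i\ge3 .$$

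We write $r_i=p_i/\lambda_i$, $\nu_i=\partial_i\nu/\lambda_i=r_i\nu/c_i$ and $\phi_t=\phi(\dot\gamma t)$.

The function $\phi$ is even, positive definite and nonincreasing for $\gamma>0$, with $\phi(0)=1$ and $0\le\phi=O(\gamma^{-2})$. We take $\phi''$ integrable and $\phi'''$ bounded, and put $\phi_2=-\phi''(0)>0$. A Gaussian qualifies, and so does the advection factor $1/(1+\gamma^2)$ of schematic theories [8].

We start from the standard stationary mean-field equations [5–7,14],

$$\begin{gathered}\dot R_i=-\mu_iR_i+\Sigma_i*R_i,\qquad \hat C_i=|\hat R_i|^2(2T+\hat D_i),\qquad R_i(0)=C_i(0)=1,\\ D_i=\phi_t\,\nu_i(C),\qquad \Sigma_i=\phi_t\sum_j\partial_j\nu_i(C)R_j .\end{gathered}\tag{1}$$

Hats denote Fourier transforms, tildes Laplace transforms, and $\|\cdot\|$ the $L^1$ norm. A *steady state* is a solution with $C_i$ continuous, even, positive definite and nonnegative, and with $R_i$ causal, nonnegative and integrable. The integrated response is $M_i(t)=\int_0^tR_i$. The stress, the viscosity and the Green-Kubo viscosity are

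$$\sigma=-\int_0^\infty\!\phi'(\dot\gamma t)\sum_j\partial_j\nu(C)R_j\,dt,\qquad \eta=\frac{\sigma}{\dot\gamma},\qquad \eta_0=-\beta\int_0^\infty\!\phi''(\dot\gamma t)\,\nu(C)\,dt .$$

To state the results, define $\kappa_i(L)>0$ and, for $w>0$,

$$\kappa_i-\frac{r_i}{\kappa_i}=r_iL,\qquad b_i=\frac{r_i}{r_i+\kappa_i^2},\qquad Q_i(w,L)=\frac{\kappa_iw}{1+\kappa_iw},\qquad \mathcal T(w,L)=\frac{\sqrt{\nu(Q)}}{w}.\tag{2}$$

Each $b_i$ decreases with $L$ and equals $1/2$ at $L=0$. There is thus a unique $L_*>0$ with $\sum_ip_ib_i=1$. When no argument is shown, $\kappa_i$ and $b_i$ are taken at $L_*$.

The function $\ln\mathcal T(w,L_*)$ is strictly concave in $\ln w$ and tends to $-\infty$ at both ends. Set $T_c=\mathcal T(L_*,L_*)$. For $T<T_c$, the equation $\mathcal T(w,L_*)=T$ has two simple roots $w_-<L_*<w_+$. Define

$$q=Q(w_+,L_*),\qquad T_{\rm eff}=\frac{\sqrt{\nu(q)}}{L_*}=\frac{Tw_+}{L_*}>T .\tag{3}$$

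For one species these formulas give $(1-q)^2\nu''(q)=T^2$ and $T/T_{\rm eff}=(p-2)(1-q)/q$, which are the aging values of Ref. [1].

*Steady states exist for all $T>0$ and $\dot\gamma>0$. For $T<T_c$ there are constants $A,\varepsilon>0$, depending only on $T$ and the model, such that every steady state with $\dot\gamma<1/A$ has a time $t_\alpha$ for which*

$$\big|C_i(t)-q_ie^{-b_it/t_\alpha}\big|\le A\dot\gamma^{\varepsilon}\qquad(t\ge\dot\gamma^{-1/4}),\tag{4}$$

$$A^{-1}\dot\gamma^{-2/3}\le t_\alpha\le A\dot\gamma^{-1+\varepsilon},\qquad \Big|\frac{\eta}{t_\alpha}-\frac{\phi_2\,\nu(q)}{T_{\rm eff}}\Big|\le A\dot\gamma^{\varepsilon},\tag{5}$$

$$\big|M_i(t)-\mathcal M_i(C_i(t))\big|\le A\dot\gamma^{\varepsilon}\qquad(t\ge0),\tag{6}$$

*where $\mathcal M_i$ is the broken line*

$$\mathcal M_i(c)=\begin{cases}(1-c)/T,&c\ge q_i,\\ (1-q_i)/T+(q_i-c)/T_{\rm eff},&c\le q_i.\end{cases}$$

The plateaus and the rates differ between species with different $r_i$, whereas the slopes are common to all. By (5), the stress vanishes at least as a power of $\dot\gamma$, and the shear-thinning exponent is confined to $[2/3,\,1-\varepsilon]$.

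In the derivation, $A$ and $\varepsilon$ may change from line to line. We write $X\approx Y$ for $|X-Y|\le A\dot\gamma^\varepsilon$ and $X\lesssim Y$ for $X\le Y+A\dot\gamma^\varepsilon$, uniformly in all time arguments. Positive powers of a quantity $\approx0$, even multiplied by powers of $\ln\dot\gamma$, are again $\approx0$. The unit mass at $t=0$ is denoted by $\mathbb 1$.

**(i)** We first construct a steady state. Fix $\dot\gamma$, and take Lipschitz trial functions $C_i,R_i$ with values in $[0,1]$, with $C_i$ positive definite and $C_i(0)=1$. Form $D_i$ and $\Sigma_i$, which are bounded by $A\phi_t$.

For $\mu_i>\|\Sigma_i\|$, the first equation in (1) is linear for a new response. This response lies in $[0,1]$, decreases with $\mu_i$, and has integral $1/(\mu_i-\|\Sigma_i\|)$. The new correlation is

$$C_i=K_i*(2T\mathbb 1+D_i),\qquad K_i(t)=\int_0^\infty R_i(s)R_i(s+|t|)\,ds .$$

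It is nonnegative and positive definite. Its value at zero decreases strictly to $0$ as $\mu_i\to\infty$. That value diverges as $\mu_i\downarrow\|\Sigma_i\|$, because $|1/\hat R_i|\le\mu_i-\|\Sigma_i\|+O(|\omega\ln|\omega||)$ at small $\omega$.

Both limits are uniform in the trial functions. So $C_i(0)=1$ fixes $\mu_i$, with $\mu_i-\|\Sigma_i\|$ in a fixed compact subset of $(0,\infty)$. The new functions therefore have Lipschitz constants independent of the trial functions. The map is continuous for locally uniform convergence, since the kernels are dominated by $A\phi_t$. The Schauder-Tychonoff theorem gives a fixed point.

In any steady state $\|\Sigma_i\|<\mu_i$, whence $R_i\le1$. Multiplying $\hat C_i$ by ${\rm Re}(1/\hat R_i)$ and integrating gives $\mu_i=T+\int_0^\infty(\Sigma_iC_i+D_iR_i)$. By homogeneity of $\nu$,

$$\mu_i=T+r_i\mathcal E,\qquad \mathcal E=\int_0^\infty\phi_t\sum_j\partial_j\nu(C)R_j\,dt=\sum_i\lambda_i\int_0^\infty D_iR_i\,dt .\tag{7}$$

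Cauchy-Schwarz in frequency gives $\int D_iR_i\le\sqrt{\nu_i(1)}$. Thus $\mu_i$ and $\|\Sigma_i\|$ are bounded independently of $\dot\gamma$.

**(ii)** Violations of the FDT are confined to long times. Let $V_i=-\dot C_i-TR_i$ for $t>0$, extended as an odd function. With $d\rho_i=\hat C_i\,d\omega/2\pi$,

$$V_i(t)=\int v_i\sin\omega t\,d\rho_i,\qquad v_i=\omega-2T\,{\rm Im}\hat R_i/\hat C_i .$$

Equations (1) imply

$$(2T+\hat D_i)v_i=\int_{\mathbb R}\Big[\phi_t\sum_j\partial_j\nu_i(C)V_j+S_i\Big]\sin\omega t\,dt,\qquad S_i=-\dot\gamma\phi'(\dot\gamma t)\nu_i(C).\tag{8}$$

In particular $v_i$ is bounded. Multiply by $\lambda_iv_i\,d\rho_i$, integrate and sum over $i$:

$$2T\sum_i\lambda_i\int v_i^2d\rho_i+\int_{\mathbb R}\phi_tP\,dt=\sum_i\lambda_i\int_{\mathbb R}V_iS_i\,dt,$$

$$P=\sum_i\partial_i\nu\int v_i^2\cos\omega t\,d\rho_i-\sum_{ij}\partial_i\partial_j\nu\,V_iV_j=\frac12\int\Big(\sum_lv_l\Big)^2e^{it\sum_l\omega_l}\prod_ld\rho_l .$$

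In the last expression $l$ runs over $p$ frequencies, $p_i$ of them of species $i$. Both $P$ and $\phi$ are positive definite, so $\int\phi_tP\ge0$. Integrating the right side by parts, we obtain

$$\sum_i\lambda_i\sup_tV_i^2\le\beta\sum_i\lambda_i\int_0^\infty V_iS_i\,dt=\dot\gamma^2(\eta_0-\eta)\le A\dot\gamma .\tag{9}$$

This bound is in the spirit of [15]. It shows that the nonincreasing function $Y_i=1-TM_i$ satisfies $|Y_i-C_i|\le At\sqrt{\dot\gamma}$.

**(iii)** From now on $T<T_c$. We show that $C$ has a plateau that is flat to power-law accuracy.

For $z\ge z_0=\dot\gamma^{1/4}$, let $\langle f\rangle_z=z\int_0^\infty e^{-zt}f\,dt$. The quantity $y_i(z)=\langle Y_i\rangle_z=1-T\tilde R_i(z)$ increases to $1$ with $z$. By (9), $\tilde\Sigma_i(z)=\beta[\nu_i(1)-\langle\nu_i(C)\rangle_z]+O(z_0)$. With $E=\mathcal E-\beta/2$, the response equation becomes

$$G_i(y):=\frac{Ty_i}{1-y_i}-r_iE-\beta\nu_i(y)=z+\beta\big[\langle\nu_i(C)\rangle_z-\nu_i(y)\big]+O(z_0).$$

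Apply Chebyshev's correlation inequality to the monotone functions $\max(Y_j,0)$ for a lower bound, and Taylor's formula for an upper bound:

$$-Az_0\le G_i(y(z))\le z+A\sum_j{\rm Var}_zY_j+Az_0 .\tag{10}$$

These $n$ conditions reduce to one. For $y$ with positive components, put $w=\beta\sqrt{\nu(y)}$ and $L=w+\beta E/w$. The function

$$Q\mapsto \frac{TQ}{1-Q}-r_iE-\frac{r_iTw^2}{Q}$$

has slope at least $T$, vanishes at $Q_i(w,L)$, and equals $G_i(y)$ at $y_i$. Hence

$$|y_i-Q_i(w,L)|\le\beta|G_i(y)| .\tag{11}$$

Differentiating its zero at fixed $E$ gives $d\ln Q_i/d\ln w=2b_i(L)$. So $\Theta(w)=\ln\mathcal T(w,w+\beta E/w)$ obeys

$$\frac{d\Theta}{d\ln w}=\sum_ip_ib_i(L)-1 .$$

This is a negative multiple of $w^2-L_*w+\beta E$. At $E=0$, the equations $G=0$ are the equilibrium mode-coupling equations and $\Theta$ is maximal at $w=L_*$. This identifies $T_c$ as the mode-coupling temperature.

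Let $E_*=Tw_+(L_*-w_+)<0$, so that $G_i(q)=r_i(E_*-E)$. There are two cases.

- If $E\ge E_*/2$, then $y(z)>q$ for all $z\ge z_0$, and so $w>w_+$. Indeed, $G_i$ is nonincreasing in $y_j$ for $j\ne i$. A first contact $y_i=q_i$ as $z$ decreases would give $G_i(y)\le r_iE_*/2$, contradicting (10).
- If $E<E_*/2$, truncate (7) at $t\le1/z_0$ and use (9) to get $E\ge-\beta\nu(C(t))-Az_0$. Then $C(t)$ is bounded away from zero for such $t$, and so is $y(z)$.

For $z\le1$ we also have $1-y_i\ge T/(1+\mu_i)$. Thus $y$ stays in a fixed compact subset of $(0,1)^n$. In both cases the quadratic above has at most one zero in the range of $w$, with slope at least $L_*$ there. That range splits into at most two intervals, on each of which $\Theta$ is monotone and $|\Theta(w)-\Theta(w')|\ge(w-w')^2/A$.

Since $w(z)$ is monotone, it remains in one of these intervals on at least one logarithmic half of $[\dot\gamma^{1/4},\dot\gamma^{1/12}]$. We call this half the window. Let $w^\circ$ minimize $|\Theta-\ln T|$ on the interval, and let $Q^\circ$ be the corresponding $Q(w,L)$. By (11), $\Theta(w(z))=\ln T+O(|G|)$, and therefore $|y-Q^\circ|^2\le A|G|$.

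Put $u_i=Y_i-Q_i^\circ$ and $U=\sum_iu_i|u_i|$, a nonincreasing function of $t$. The inequality $(u-u')^2\le2\big|u|u|-u'|u'|\big|$ gives

$$\sum_i{\rm Var}_zu_i\le2\int_0^\infty e^{-zt}(1-e^{-zt})\,|dU|\le2z\partial_z\langle U\rangle_z .$$

Together with (10), this yields on the window

$$|\langle U\rangle_z|\le\sum_i\langle u_i^2\rangle_z\le A\big(z\partial_z\langle U\rangle_z+\dot\gamma^{1/12}\big).$$

A value of $|\langle U\rangle_z|$ above $2A\dot\gamma^{1/12}$ therefore grows as a power of $z$ or of $1/z$ toward one end of the window. Since $\langle U\rangle_z$ is bounded, it is $\approx0$ on the middle logarithmic third. Its logarithmic derivative is then $\approx0$ at some $z$ there, and so is $\langle u_i^2\rangle_z$.

Set $\tau_2=1/z\le\dot\gamma^{-1/4}$ and $Q=y(z)$. Monotonicity of $u_i$ provides $\tau_1=\dot\gamma^\varepsilon\tau_2$ such that

$$1/\tau_1\approx0,\qquad C(t)\approx Q\quad(\tau_1\le t\le\tau_2),\qquad G(Q)\approx0 .\tag{12}$$

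Below, $w$ and $L$ refer to this $Q$. By (11), $Q\approx Q(w,L)$ and $\mathcal T(w,L)\approx T$.

**(iv)** To identify the plateau we use a geometric form of (1). Choose vectors $x_i(t)$ spanning a Hilbert space $\mathcal X_i$, with $x_i(t)\cdot x_i(t')=C_i(t-t')$. Choose also vectors $\Phi_t$ with $\Phi_t\cdot\Phi_{t'}=\phi_{t-t'}$. For $u=(u_j)$ with $u_j\in\mathcal X_j$, define

$$Z_i(t,u)=\sqrt{r_i/2}\;\Phi_t\otimes\bigotimes_ju_j^{\otimes(p_j-\delta_{ij})}.$$

Then $Z_i(t,u)\cdot Z_i(t',u')=\phi_{t-t'}\nu_i(u\cdot u')$, where $u\cdot u'$ is the vector of overlaps.

Let $\xi_i$ be white noise of strength $2T$ in an orthogonal space. By (1), the vectors $R_i*[Z_i(\cdot,x(\cdot))+\xi_i]$ have the same inner products as $x_i$, so we identify the two. This gives

$$\dot x_i+\mu_ix_i-\Sigma_i*x_i=Z_i(t,x(t))+\xi_i .\tag{13}$$

Let $P_s$ project, for each species, on the closed span of $x_i(t)$ with $t\le s$. That span involves only the noise and tensors of past vectors, so

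$$P_sZ_i(t,u)=P_sZ_i(t,P_su).\tag{14}$$

We use the Wold-Krein theorem [16]. If $\int\ln\hat C_i\,d\omega/(1+\omega^2)>-\infty$, then $\mathcal X_i$ is isometric to $L^2(\mathbb R)$, with time shifts acting as translations and $P_s$ as restriction to $(-\infty,s]$. The hypothesis holds because $\hat C_i\ge2T/(|\omega|+2\mu_i)^2$.

For $|u_j|\le1$, define

$$a_i(s)=|P_su_i|^2,\qquad f_i=\kappa_i\frac{\sqrt{\nu(a)}}{a_i},\qquad F_i(s)=f_i(s)u_i(s),\qquad B(L)=L+\sum_i\frac{p_i}{\kappa_i(L)} .$$

Since $p_i\ge2$, each $f_i$ is bounded and nondecreasing. The key inequality is

$$\sum_i\lambda_i|Z_i-F_i|^2\le A\Big[B(L_*)\sqrt{\nu(a(\infty))}-\sum_i\lambda_i\,u_i\cdot Z_i\Big],\qquad Z_i=Z_i(t,u).\tag{15}$$

To prove it, let $g_i$ be the projection of $Z_i$ on $\mathcal X_i$, and $\pi_i(s)=|P_sg_i|^2$. By (14), $\pi_i\le\nu_i(a)$. Both $g_i$ and $F_i$ vanish where $\nu(a)=0$. Elsewhere

$$2u_ig_i=f_iu_i^2+\frac{g_i^2}{f_i}-\frac{(g_i-F_i)^2}{f_i}.$$

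As $f_i$ is nondecreasing, integration by parts gives

$$\int\frac{d\pi_i}{f_i}\le\int\frac{d\nu_i(a)}{f_i}-\frac{|Z_i-g_i|^2}{f_i(\infty)} .$$

Finally, (2) gives the exact differential $\sum_i\lambda_i[f_i\,da_i+d\nu_i(a)/f_i]=2B(L_*)\,d\sqrt{\nu(a)}$. Summing proves (15).

**(v)** The steady state saturates this inequality. Put $\tau=\sqrt{\tau_1\tau_2}$, and define

$$m_i(t)=\frac1\tau\int_{t-\tau}^tx_i,\qquad \psi_i(t)=m_i(0)\cdot m_i(t).$$

The function $\psi$ is an average of $C$ over $[t-\tau,t+\tau]$. By (12), $\psi(t)\approx Q$ for $|t|\le\tau_2/2$, so $m$ is constant, up to errors $\approx0$, over any interval of length $2\tau$. Moreover $\dot C_i\le A\sqrt{\dot\gamma}$ for $t>0$, which gives $\psi(t+\tau)\lesssim C(t)\lesssim\psi(t-\tau)$ for $t\ge2\tau$. Hence

$$C(t)\approx\psi(t)\qquad(t\ge\tau_1).\tag{16}$$

Average (13) over a time $\tau$. The derivative and the noise become $\approx0$. The average of $Z_i(\cdot,x(\cdot))$ is $\approx Z_i(t,m(t))$, because both squared norms and their inner product are $\approx\nu_i(Q)$. Therefore

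$$\mu_im_i-\Sigma_i*m_i\approx Z_i(t,m(t)).\tag{17}$$

Take the inner product with $m_i(t)$, and split the integral $\int\Sigma_i\psi_i$ at $\tau'=\tau_2/2$. By (7), (9) and (12),

$$\mu_i-\int_0^{\tau'}\Sigma_i\approx\frac T{1-Q_i},\qquad \frac{TQ_i}{1-Q_i}\approx\kappa_i(L)\sqrt{\nu(Q)} .$$

For the remaining part, (16), Euler's identity and (7) give

$$\sum_i\lambda_i\int_{\tau'}^\infty\Sigma_i\psi_i\approx(p-1)\big[E+\beta\nu(Q)\big]=(p-1)L\sqrt{\nu(Q)} .$$

Since $\sum_i\lambda_i\kappa_i(L)=pL+\sum_ip_i/\kappa_i(L)$, we find

$$\sum_i\lambda_i\,m_i\cdot Z_i\approx B(L)\sqrt{\nu(Q)} .$$

Now $B'(L)=1-\sum_ip_ib_i(L)$, so $B$ has a unique, nondegenerate minimum at $L_*$. Comparison with (15) forces

$$L\approx L_*,\qquad Z_i(t,m(t))\approx F_i(t),\tag{18}$$

where $F_i(t)$ is the vector $F_i$ built from $u=m(t)$.

It follows that $w\approx w_\pm$. The choice $w_-$ gives $E\approx Tw_-(L_*-w_-)>0$, and then the first case of (iii) requires $w>w_+$. Hence $Q\approx q$.

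**(vi)** Saturation ties the species together. We shall use an elementary consequence of integration by parts.

$(*)$ Suppose that $dI=\mathsf A\,dc$ on an interval and that $I\approx0$. Suppose also that the norm of $\mathsf A^{-1}$ and the total variation of $\mathsf A$ are at most $\delta^{-A}$. Then $c\approx{\rm const}$ there, provided $\delta$ is a power of $\dot\gamma$ with a small enough positive exponent.

For $u=m(t)$, set

$$\Delta_i(s)=\nu_i(a(s))-\int_{-\infty}^sf_i^2\,da_i=|Z_i(t,P_su)|^2-|P_sF_i|^2 .$$

By (14) and (18), $\Delta_i\gtrsim0$ and $\Delta_i(\infty)\approx0$. Direct differentiation gives

$$d\Delta_i=-\frac{r_i\nu(a)}{b_ia_i}\,d\ln\frac{a_i}{\nu(a)^{b_i}},\qquad\text{so}\qquad\sum_i\lambda_ib_ia_i\,d\Delta_i=0 .$$

Consequently $\sum_i\lambda_ib_ia_i\Delta_i=\sum_i\lambda_ib_i\int^s\Delta_i\,da_i$. The right side starts at $0$, ends $\approx0$, and is nondecreasing up to errors $\approx0$. Thus each $a_i\Delta_i\approx0$. Since $|\Delta_i|\le Aa_i$, we get $\Delta_i\approx0$.

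Two consequences hold for all $s$:

$$Z_i(t,P_sm(t))\approx P_sF_i(t),\qquad a_i\approx q_i\big[\nu(a)/\nu(q)\big]^{b_i}.\tag{19}$$

The first follows from (14) and (18). The second follows from $(*)$ where $\nu(a)\ge\delta$, and from monotonicity elsewhere.

**(vii)** We can now show that the slow relaxation is exponential. Represent $m_i(t)$ by the function $h_i(t-\cdot)$, with $h_i$ supported on $[0,\infty)$. From here on $s$ is a lag into the past, so that $a_i(s)=\int_s^\infty h_i^2$. For fixed $t\ge0$, let

$$c_i(s)=\int_s^\infty h_i(s')h_i(s'+t)\,ds',\qquad \ell_i(s)=\sqrt{a_i(s)a_i(s+t)} .$$

Then $c(0)=\psi(t)\ge0$ and $|c_i|\le\ell_i$. Also $|dc_i|\le-d\ell_i$, so $\ell_i-|c_i|$ is nonincreasing.

Take the inner product of the first relation (19) at times $0$ and $t$, both projected by $P_{-s}$:

$$\int_s^\infty\frac{\kappa_i^2\nu(\ell)}{\ell_i^2}(-dc_i)\approx\phi_t\,\nu_i(c(s)).$$

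This has the form required by $(*)$, with

$$\mathsf A_{ij}=\delta_{ij}\frac{\kappa_i^2\nu(\ell)}{\ell_i^2}-\phi_t\,\partial_j\nu_i(c).$$

The condition $\sum_jp_jb_j=1$ gives

$$\sum_j\partial_j\nu_i(\ell)\,b_j\ell_j=\frac{\kappa_i^2\nu(\ell)}{\ell_i^2}\,b_i\ell_i .$$

So $\mathsf A$ is diagonally dominant with the weights $b_j\ell_j$. Because $p_j\ge2$ and $p\ge3$, each row of $\partial_j\nu_i(c)$ depends on every component of $c$. The dominance is therefore strict in every row, by a margin $\delta^A$, if all $\ell_j\ge\delta$ and either $\phi_t\le1-\delta$ or some $\ell_j-|c_j|\ge\delta$. Note also that, by (19), all $\ell_j$ are $\approx0$ as soon as one of them is.

If $\phi_t\le1-\delta$, then $(*)$ shows that $c\approx\psi(t)$ until $\ell\approx0$. Hence

$$\psi(t)\approx0\qquad(t\ge\dot\gamma^{-1+\varepsilon}).\tag{20}$$

For general $t$, let $s=s(t)$ be the first lag at which either all $\ell_j-|c_j|\le\delta$ or some $\ell_j\le\delta$. Applying $(*)$ up to this lag, and using $\psi\ge0$, we obtain

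$$\psi_i(t)\approx c_i(s)\approx\ell_i(s),\qquad c_i(s')\lesssim\psi_i(t)\quad\text{for all }s'\ge0 .\tag{21}$$

Suppose $\psi(t)\ge q/2$, and define $\theta=\theta(t)\le1$ by $\theta^2=\nu(a(s+t))/\nu(a(s))$. Let $H_i$ be the restriction of $h_i$ to $[s,\infty)$. Let $\mathcal S$ be the left shift by $t$, a contraction of $L^2[s,\infty)$.

By (19), $a_i(s+t)\approx\theta^{2b_i}a_i(s)$. With (21) this gives, for some $\delta_0\approx0$ independent of $t$,

$$|\mathcal SH_i-\theta^{b_i}H_i|\le\delta_0,\qquad |\psi_i(t)-\theta^{b_i}a_i(s)|\le\delta_0 .$$

Applying the last part of (21) at time $2t$, we also get

$$\psi_i(2t)\ge H_i\cdot\mathcal S^2H_i-\delta_0\ge\theta\,\psi_i(t)-A\delta_0 .$$

Now run through $t=\tau,2\tau,4\tau,\dots$. While $1-\theta\le\sqrt{\delta_0}$, each doubling lowers $\psi_i$ by at most $A\sqrt{\delta_0}$. By (20), $\psi$ has decayed after $O(|\ln\dot\gamma|)$ doublings. There is therefore a first time $t_*$ in the sequence with $1-\theta>\sqrt{\delta_0}$, and $\psi\approx q$ at all times of the sequence up to and including $t_*$.

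Expanding $t/\tau$ in binary shows that $m(t)\approx m(0)$ for $0\le t\le t_*$. At $t_*$ we have $\theta\approx1$ and $a(s)\approx q$, so $h_i\approx H_i$. For every integer $k\ge0$,

$$|\mathcal S^kH_i-\theta^{kb_i}H_i|\le\frac{\delta_0}{1-\theta^{b_i}}\le A\sqrt{\delta_0}.\tag{22}$$

With $t_\alpha=t_*/\ln(1/\theta)$, this proves $\psi_i(t)\approx q_ie^{-b_i|t|/t_\alpha}$. Equation (16) then gives (4). Equation (20) gives the upper bound on $t_\alpha$, and $\psi(\tau_2/2)\approx q$ gives $\tau_2/t_\alpha\approx0$.

**(viii)** We turn to the response. Fix a species, omit its index and put $\chi=\beta(1-q)$. Measure time in units of $t_\alpha$, and treat $R\,dt$ and $\Sigma\,dt$ as measures.

By (19), $f\approx\chi^{-1}(a/q)^{1/(2b)-1}$, so $\int fh^2\approx2bq/\chi$. By (22), a shift by $kt_*$, written as $t$, multiplies $H$ by $e^{-bt}$ and $fH$ by $e^{-(1-b)t}$, up to errors $\approx0$. Therefore

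$$F(0)\cdot m(-t)\approx\frac{2bq}{\chi}\begin{cases}e^{-(1-b)t},&t\ge0,\\ e^{bt},&t\le0.\end{cases}$$

The right side equals $q\,\Gamma_0*e^{-b|t|}$, where

$$\Gamma_0=\chi^{-1}\big[\mathbb 1-(1-2b)e^{-(1-b)t}1_{t>0}\big].$$

With $\Gamma=\mu\mathbb 1-\Sigma$, Eqs. (17) and (18) imply

$$\sup_t\big|(\Gamma-\Gamma_0)*e^{-b|t|}\big|\le\delta_1\approx0 .\tag{23}$$

A test function $\zeta$ can be written as $e^{-b|t|}*(b^2\zeta-\zeta'')/2b$. Choosing $\zeta=e^{-\sqrt{\delta_1}|t|}$ gives, in the original units,

$$\tilde R(z_1)\approx\chi(1-b)/b,\qquad z_1=\sqrt{\delta_1}/t_\alpha .$$

No further response accumulates at longer times. Suppose that all $C_j\le\delta$ for $t\ge t_1\ge1$. Splitting $\tilde\Sigma_i$ at $t_1$ gives, for $z<z'$,

$$\frac1{\tilde R_i(z')}-\frac1{\tilde R_i(z)}\le A(z'-z)t_1+A\delta\sum_j\big[\tilde R_j(z)-\tilde R_j(z')\big].\tag{24}$$

Take $z'=z_1$ and $t_1=\delta_1^{-1/4}t_\alpha$, so that $z_1t_1\approx0$ and $\delta\approx0$. As long as the sum in (24) is at most $1$, the inequality shows that it is $\approx0$. By continuity this persists down to $z=0$. Hence $\|R\|\approx\chi(1-b)/b$.

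Use (24) again with $z=0$, $z'\to0$ and $t_1$ a large fixed multiple of $t_\alpha$. Make the same splitting in $\hat C_i(0)=\|R_i\|^2[2T+\hat D_i(0)]$. The two results are

$$\int_0^\infty tR_i\,dt\le At_\alpha,\qquad\int_0^\infty C_i\,dt\le At_\alpha .\tag{25}$$

Return to units of $t_\alpha$. The convolution inverse of $\Gamma_0$ is $R_0=\chi[\mathbb 1+(1-2b)e^{-bt}1_{t>0}]$, and

$$R-R_0=R*R_0*\big(\Gamma_0-\Gamma-t_\alpha^{-1}\partial_t\big).$$

Since $\|R\|$ is bounded, (23) gives $(R-R_0)*e^{-b|t|}\approx0$.

Now take for $\zeta$ the indicator of $[-1,t]$, with edges smoothed over a small power of $\dot\gamma$. Because $M$ is monotone and $M(\tau_1)\approx\chi$, this determines $M$ from $\tau_1$ up to $t_\alpha\dot\gamma^{-\varepsilon}$. The value of $\|R\|$ covers all later times. In the original units,

$$M_i(t)\approx\chi_i+\chi_i\frac{1-2b_i}{b_i}\big(1-e^{-b_it/t_\alpha}\big)\qquad(t\ge\tau_1).\tag{26}$$

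By (2) and (3), $\chi_i(1-2b_i)/b_i=\chi_i\kappa_iL_*=q_i/T_{\rm eff}$. The slope is thus *the same for every species*. For $t\le\tau_1$, (9) gives $TM_i\approx1-C_i$ and $C_i\gtrsim q_i$. This completes the proof of (6).

**(ix)** It remains to compute the viscosity. By (4) and (25), times beyond $t_\alpha|\ln\dot\gamma|$ contribute $\approx0$ to $\eta/t_\alpha$ and to $\eta_0/t_\alpha$. At earlier times the strain is $\approx0$, so $\phi$ may be expanded about zero.

For $t\ge\tau_1$ we have $\nu(C)\approx\nu(q)e^{-t/t_\alpha}$, because $\sum_ip_ib_i=1$. Inserting (26) and integrating by parts yields

$$\frac{\eta}{t_\alpha}\approx\frac{\phi_2\nu(q)}{T_{\rm eff}},\qquad\frac{\eta_0}{t_\alpha}\approx\frac{\phi_2\nu(q)}{T}.$$

Thus *the Green-Kubo formula holds with $T_{\rm eff}$ in place of $T$*.

Since $T_{\rm eff}>T$, the integral $\int_0^{t_\alpha}V_i=1-C_i(t_\alpha)-TM_i(t_\alpha)$ is bounded away from zero. By (9) it is at most $A\dot\gamma\,t_\alpha^{3/2}$. Hence $t_\alpha\ge\dot\gamma^{-2/3}/A$, and (5) is proved.

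The two lines also appear for the random-charge density used in [3]. Each spin $x$ is a Gaussian process, so the observable $e^{ikx}$ has correlation $\mathcal F(C_i)=e^{-k^2(1-C_i)}$ and response $\mathcal F'(C_i)R_i$. By (6), its plot has the slopes $-1/T$ and $-1/T_{\rm eff}$ for every fixed $k$.

For the fluid state, step (ii) holds at any temperature. The first inequality in (9) and $|\phi'(\gamma)|\le\phi_2|\gamma|$ give $\sup_t|V_i|\le A\dot\gamma^2\sum_j\int_0^\infty tC_j\,dt$. Equation (8) can be rewritten as

$$V_i=K_i*\Big[\phi_t\sum_j\partial_j\nu_i(C)V_j+S_i\Big].$$

Suppose the fluid is in its linear regime, in the sense that $\|R_j\|$ and $\int_0^\infty tC_j\,dt$ stay bounded as $\dot\gamma\to0$. Then $\|V_i\|=O(\dot\gamma^2)$, so *the whole plot lies within $O(\dot\gamma^2)$ of the FDT line*.

In summary, the two-temperature scenario observed in [3,4] is exact at small shear rate for this family of mixtures. A single $T_{\rm eff}$ governs all species and also fixes the viscosity. Once the response is computed self-consistently, decorrelation by strain produces no yield stress in these models.

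The proof covers every steady state of (1) below $T_c$. It does not establish uniqueness or the approach to stationarity, and it bounds the shear-thinning exponent without determining it. It uses the monomial form of $\nu$, for which the dynamics saturates (15). It does not extend to the Lennard-Jones liquid itself, where simulations indicate a yield stress [17].

---

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[2] L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[3] J.-L. Barrat and L. Berthier, *Fluctuation-dissipation relation in a sheared fluid*, cond-mat/0003346.

[4] L. Berthier and J.-L. Barrat, J. Chem. Phys. **116**, 6228 (2002); Phys. Rev. Lett. **89**, 095702 (2002).

[5] L. Berthier, J.-L. Barrat and J. Kurchan, Phys. Rev. E **61**, 5464 (2000).

[6] H. Horner, Z. Phys. B **100**, 243 (1996).

[7] H. Horner, Z. Phys. B **57**, 29 (1984); A. E. Allahverdyan, Th. M. Nieuwenhuizen and D. B. Saakian, cond-mat/9907090.

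[8] M. Fuchs and M. E. Cates, Phys. Rev. Lett. **89**, 248304 (2002), and cond-mat/0207530; K. Miyazaki, D. R. Reichman and R. Yamamoto, cond-mat/0401528.

[9] M. Krüger and M. Fuchs, Phys. Rev. Lett. **102**, 135701 (2009), and arXiv:0911.1632.

[10] L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[11] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[12] E. Subag, arXiv:1812.04588; A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021); M. Sellke, arXiv:2305.07956.

[13] B. Huang and M. Sellke, arXiv:2110.07847 and arXiv:2303.12172.

[14] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).

[15] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[16] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).

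[17] F. Varnik and O. Henrich, cond-mat/0511714.
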